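\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf i}
\newcommand{\e}{\mathbf e}

\title{Sharp semi-degree thresholds for tiling problems in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D_{a,b,c}$, where $a\le b\le c$, be the blow-up of the directed triangle with transitive classes of sizes $a,b,c$. Chen, Lu, Wang and Zhang proved that an $n$-vertex oriented graph with minimum semi-degree $(1/2-o(1))n$ has a $D_{a,b,c}$-tiling missing at most $2(a+b+c)-3$ vertices. For oriented graphs in which every vertex has few non-neighbors, a class containing theirs and all tournaments, we replace $1/2$ by the optimal constant $\tau(a,b,c)\in[1/4,3/8]$ and determine the optimal number of missed vertices. This gives the asymptotic semi-degree threshold for $D_{a,b,c}$-factors in tournaments, for all $a,b,c$.

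For the directed triangle we also treat arbitrary oriented graphs. We show that semi-degree $(8/17+o(1))n$ forces a triangle factor or a divisibility barrier, and that $8/17$ is best possible. This asymptotically solves a problem of Li and Molla.
\end{abstract}
\maketitle
\noindent Mathematics Subject Classification: \texttt{05C20, 05C35, 05C70}

\section{Introduction}

Our terminology is standard; see also Section~\ref{S:not}. An \emph{oriented graph} is an orientation of a simple graph. Its \emph{minimum semi-degree} $\delta^0(G)$ is its smallest in- or out-degree, and $\delta(G)$ is the minimum degree of the underlying graph. An \emph{$H$-tiling} is a set of disjoint copies of $H$, and an \emph{$H$-factor} is a spanning $H$-tiling.

Throughout, $1\le a\le b\le c$ are integers and $h=a+b+c$. The tournament $D=D_{a,b,c}$ consists of three transitive classes of sizes $a,b,c$, each dominating the next one cyclically. Thus $D_{1,1,1}$ is the directed triangle $C_3$. By a theorem of Bollob\'as and H\"aggkvist \cite{BH}, these and their reversals are exactly the non-transitive tournaments contained in every large regular tournament.

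Keevash and Sudakov \cite{KS} proved that $\delta^0(G)\ge(1/2-o(1))n$ forces a $C_3$-tiling missing at most three vertices. Factors in large regular tournaments were found by Li and Molla \cite{LM} for $C_3$ and by Araujo and Xiang \cite{AX} for $D_{1,1,2}$. Our starting point is the following extension of \cite{KS}.

\begin{theorem}[Chen, Lu, Wang, Zhang \cite{CLWZ}]\label{T:old}
For all $a,b,c$ there is $\eta>0$ such that every large $n$-vertex oriented graph with $\delta^0(G)\ge(1/2-\eta)n$ has a $D$-tiling missing at most $2h-3$ vertices, and at most $h-1$ vertices if $\gcd(h,c^2-ab)=1$.
\end{theorem}

There $\eta$ is unspecified, and $2h-3$ is shown to be sharp when $a=b=c$. We sharpen both the hypothesis and the conclusion.

\medskip\noindent\textbf{1. Tournaments and nearly complete oriented graphs}\medskip

Let $K=\{(x,y)\in\mathbb R^2: ax+by\ge c,\ cx+ay\ge b\}$ and $K^+=K\cap[0,\infty)^2$. Define
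\[
p=\min_{K^+}(x+2y),\qquad q=\min_{K^+}(2x+y),\qquad
\tau=\max\Big\{\frac14,\ \frac2{5+q},\ \frac3{6+p+q}\Big\}.
\]
As $x+y\ge1$ on $K^+$, we have $p,q\ge1$ and $1/4\le\tau\le3/8$. If $a=b$, then $\tau=\max\{1/4,3a/(6a+2c)\}$.

For a subgroup $\Lambda\le\Z^r$, let $\ell(\Lambda)$ be the least $\ell\le\infty$ such that every coset of $\Lambda$ contains a non-negative vector with coordinate sum at most $\ell$. Put
\begin{align*}
L_0&=\langle(a,b,c),(c,a,b),(b,c,a)\rangle,&\ell_0&=\ell(L_0),\\
L_1&=\langle(h-a,a),(h-b,b),(h-c,c),(0,h)\rangle,&\ell_1&=\max\{\ell(L_1),\ell(L_2)\},\\
L_2&=L_0+h\Z^3,&\ell_2&=\ell(L_2).
\end{align*}

\begin{proposition}\label{P:arith}
Let $g=\gcd(a,b,c)$, $g'=\gcd(a+b,b+c,c+a)$ and $m=\gcd(gh,c^2-ab)$.
\begin{itemize}
\item[(i)] If $a<c$, then $\ell_0<3h$. Also, $\ell(L_1)=h+g'-2$ for all $a,b,c$.
\item[(ii)] Let $\rho$ be the largest minus the smallest coordinate of a shortest non-zero vector in $\{\mathbf x\in L_2:x_1+x_2+x_3=0\}$. Then $\ell_2=h+\rho-3\le h+2\sqrt m-3$. Moreover, $\ell_2\le2h-3$, with equality if and only if $a=b=c$.
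\item[(iii)] The group $L_0$ (resp., $L_1$, $L_2$) contains every integer vector with coordinate sum divisible by $h$ if and only if $c=a+1$ (resp., $g'=1$, $\gcd(h,c^2-ab)=1$).
\end{itemize}
\end{proposition}

\begin{theorem}\label{T:main}
For every $\eps>0$ there is $C$ such that the following holds for all $a,b,c$ and all sufficiently large $n$. Let $G$ be an $n$-vertex oriented graph with $\delta(G)\ge(1-2^{-Cc})n$ and $\delta^0(G)\ge\alpha n$.
\begin{itemize}
\item[(i)] Some $D$-tiling covers at least $(\min\{1,\alpha/\tau\}-\eps)n$ vertices.
\item[(ii)] If $\alpha\ge\tau+\eps$, then some $D$-tiling misses at most $\ell_0$ vertices. One can replace $\ell_0$ by $\ell_1$ if also $\alpha\ge1/3+\eps$, and by $\ell_2$ if also $\alpha\ge4/11+\eps$.
\end{itemize}
\end{theorem}

Since $\delta(G)\ge2\delta^0(G)$, Theorem~\ref{T:old} follows, with $\eta=2^{-O(c)}$ and with $\ell_2$ in place of $2h-3$. This order of $\log(1/\eta)$ is optimal: for $c\ge16$, DeBiasio et al.\ \cite{DHLMPT} constructed oriented graphs with semi-degree above $(1/2-4\cdot2^{-(c-1)/5})n$ and no transitive tournament on $c$ vertices. For $C_3$, part (i) gives $\min\{n/3,8\delta^0/9\}-o(n)$ disjoint triangles in any tournament. For comparison, Bang-Jensen, Bessy and Thomass\'e \cite{BBT} obtained $(2/3-o(1))\delta^+$ triangles from the minimum out-degree $\delta^+$ alone.

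The other constants in Theorem~\ref{T:main} are optimal for every $a,b,c$, even in tournaments.

\begin{proposition}\label{P:sharp}
In each of the following cases there are arbitrarily large $n$-vertex tournaments with semi-degree at least $\alpha n-O(1)$ and the stated property.
\begin{itemize}
\item[(i)] For $0<\alpha<\tau$: no $D$-tiling covers more than $\alpha n/\tau+O(1)$ vertices.
\item[(ii)] For $(\alpha,L)\in\{(1/3,L_0),(4/11,L_1),(1/2,L_2)\}$ with $\ell(L)<\infty$: every $D$-tiling misses at least $\ell(L)$ vertices.
\item[(iii)] For the same three pairs, if $L$ omits an integer vector with coordinate sum divisible by $h$: we have $h\mid n$ and there is no $D$-factor.
\end{itemize}
\end{proposition}

Let $f(D)$ be the infimum of all $\alpha$ such that every large tournament on $n\in h\mathbb N$ vertices with semi-degree at least $\alpha n$ has a $D$-factor. Vacuously, $f(D)\le1/2$.

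\begin{theorem}\label{T:factor}
If $\gcd(h,c^2-ab)>1$, then $f(D)=1/2$. Otherwise
\[
f(D)=\begin{cases}\tau&\text{if }c=a+1,\\
\max\{\tau,4/11\}&\text{if $a,b,c$ are all odd},\\
\max\{\tau,1/3\}&\text{in all other cases.}\end{cases}
\]
\end{theorem}

For instance, $f(D_{1,1,c})=3/10,\ 4/11,\ 1/2,\ 1/3$ for $c=2,3,4,6$. The obstruction behind the value $1/2$ already appears in \cite{KS,AX,CLWZ}.

\medskip\noindent\textbf{2. Triangles in arbitrary oriented graphs}\medskip

A partition of $V(G)$ into non-empty sets $V_0,V_1,V_2$ is \emph{cyclic} if no edge goes from $V_{i+1}$ to $V_i$ for any $i\in\Z_3$. For $3\mid n$, it is a \emph{divisibility barrier} if the three sizes are not all congruent modulo $3$; this rules out a $C_3$-factor. Li and Molla \cite{LM} proved that there is no other obstruction when $\delta^0(G)\ge(1/2-o(1))n$. An example from \cite{KS} shows that $1/2$ cannot be lowered below $4/9$. Li and Molla \cite[Problem 1.6]{LM} asked for the least $\phi\ge0$ such that $(4/9+\phi)n$ suffices. We show that the infimum is $4/153$.

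\begin{theorem}\label{T:tri}
Let $\eps>0$, let $n$ be sufficiently large, and let $G$ be an $n$-vertex oriented graph with $\delta^0(G)\ge(8/17+\eps)n$. Then some $C_3$-tiling misses at most three vertices. If $3\mid n$, then $G$ has a $C_3$-factor or a divisibility barrier.
\end{theorem}

\begin{proposition}\label{P:tri}
For every large $n\in3\mathbb N$, some $n$-vertex oriented graph with semi-degree $8n/17-O(1)$ has neither a $C_3$-factor nor a cyclic partition.
\end{proposition}

Theorem~\ref{T:tri} uses the recent proof of Seymour's second neighborhood conjecture \cite{OAI,BCCT}. Our other results do not.

\medskip
\textbf{Organization.} Sections~\ref{S:not} and~\ref{S:pre} contain notation and tools. Section~\ref{S:main} states five lemmas and derives the theorems from them, and Sections~\ref{S:almost}--\ref{S:zero} prove these lemmas. Open problems are in Section~\ref{S:conc}, and the propositions are proved in the appendices. The new ingredients are the fractional Lemmas~\ref{L:frac1} and~\ref{L:frac2} and the structural Lemmas~\ref{L:lattice} and~\ref{L:zero}. The framework around them combines linking sets \cite{LoM} and lattices \cite{KM,Han}, as in \cite{LM,CLWZ}, with iterative absorption (see \cite{BGKLMO}).

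\section{Notation}\label{S:not}

We write $x\to y$ if $xy$ is an edge, and $d^\pm(v,S)=|N^\pm(v)\cap S|$. Every vertex counts as its own non-neighbor, and $\bar d(v,S)$ is the number of non-neighbors of $v$ in $S$. A \emph{triangle} $xyz$ always means $x\to y\to z\to x$. For an edge $xy$, let $T(xy)=N^+(y)\cap N^-(x)$. For real $x$, let $x^+=\max\{x,0\}$ and $x^-=(-x)^+$. Tilings and factors are by $D$. A copy of $D$ has \emph{type} $(X,Y,Z)$ if its classes of sizes $a,b,c$ lie in $X,Y,Z$ respectively.

A set $S$ avoiding $u$ and $v$ \emph{links} them if both $G[S\cup\{u\}]$ and $G[S\cup\{v\}]$ have factors. Given a partition $\mathcal P=(U_1,\dots,U_r)$, let $\ii(S)=(|S\cap U_j|)_{j\le r}$, and let $\e_1,\dots,\e_r$ be the unit vectors. For a subgraph $R$, let $\Lambda(R,\mathcal P)\le\Z^r$ be generated by the vectors $a\ii(x)+b\ii(y)+c\ii(z)$ over all triangles $xyz$ of $R$, in all three rotations. We call $\mathcal P$ \emph{coherent on $R$} if $u$ and $v$ lie in the same part whenever $xyu$ and $xyv$ are triangles of $R$. (Such a pair of triangles is the graph $K_4^-$ used in \cite{CLWZ}.) A map from $V(G)$ to an abelian group is a \emph{zero-sum coloring} if it sums to zero on every triangle.

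Hierarchies are chosen from right to left, and $n$ is always sufficiently large in statements involving them. Apart from $n$, and $N$ in Section~\ref{S:abs}, no constant in a hierarchy depends on $a,b,c$.

\section{Preliminaries}\label{S:pre}

A pair $(X,Y)$ is \emph{$\eps$-regular} if the density of edges from $X$ to $Y$ changes by less than $\eps$ on passing to subsets of relative size at least $\eps$.

\begin{lemma}[Diregularity Lemma \cite{AS}; see also \cite{KS}]\label{L:reg}
For every $\eps>0$ there is $M$ such that the following holds for all $d\in[0,1]$. Every large $n$-vertex digraph has a partition into a set of size at most $\eps n$ and between $1/\eps$ and $M$ clusters of equal size, and a spanning subdigraph $G'$ omitting at most $(d+\eps)n^2$ edges, in which every ordered pair of distinct clusters is $\eps$-regular with density $0$ or at least $d$.
\end{lemma}

\begin{theorem}[\cite{OAI}; see also \cite{BCCT}]\label{T:sey}
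Every non-empty oriented graph has a vertex $v$ with at least $d^+(v)$ vertices at directed distance exactly two from $v$.
\end{theorem}

Hence every non-empty triangle-free set $A$ contains a vertex $v$ with $d^+(v,A)\le\bar d(v,A)$, and likewise for in-degrees. Part (ii) of the next lemma is essentially \cite[Lemma 2.2]{KS}.

\begin{lemma}\label{L:basic}
Let $G$ be an $n$-vertex oriented graph with $\delta^0(G)\ge\delta$, and put $\mu=n-2\delta$.
\begin{itemize}
\item[(i)] If $X,Y$ are disjoint and non-empty with no edge from $Y$ to $X$, then at least $(n-2\mu)/3$ vertices lie outside $X\cup Y$. In particular, $G$ is strongly connected if $\delta>n/4$.
\item[(ii)] Every non-empty $S\subseteq N^+(u)$ contains a vertex $x$ with $|T(ux)|\ge|S|/2-\mu$. The same holds for $S\subseteq N^-(u)$ and $T(xu)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $s$ vertices lie outside, then averaging over $X$ and over $Y$ gives $\delta\le|X|/2+s$ and $\delta\le|Y|/2+s$. Add these. (ii) Take $x\in S$ with $d^+(x,S)\le|S|/2$. Then $\delta\le|T(ux)|+n-d^-(u)-|S|/2$.
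\end{proof}

\begin{lemma}\label{L:strong}
Let $\mathcal P$ partition a strongly connected tournament $R$ into at least two non-empty parts. Then some triangle meets more than one part. If $\mathcal P$ is coherent, then every such triangle meets all parts.
\end{lemma}
\begin{proof}
Let $U$ be the vertex set of a component of the hypergraph of triangles. Suppose that $v\notin U$ has both an in- and an out-neighbor in $U$. Then some triangle of the component meets both $N^+(v)$ and $N^-(v)$, so one of its edges forms a triangle with $v$, which is impossible. Thus every outside vertex dominates $U$ or is dominated by $U$. If $U\ne V(R)$, strong connectivity gives an edge from a dominated vertex to a dominating one, and this edge forms a triangle with every vertex of $U$. So $U=V(R)$, which proves the first assertion.

Now take a triangle $F$ meeting more than one part. Let $U$ be the union of all triangles reachable from $F$ by a sequence in which consecutive triangles share an edge. By coherence, they all meet the same parts as $F$. If $U\ne V(R)$, the same argument gives an edge forming a triangle with every vertex of $U$. Then $U$ lies in one part, a contradiction.
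\end{proof}

Hoeffding's inequality and a union bound give the following.

\begin{lemma}\label{L:sample}
Let $1/k\ll\zeta$, and choose $k$ independent uniform vertices of an $n$-vertex oriented graph $G$. With probability at least $1-\zeta$ they are distinct and induce a graph $R$ with $\delta^0(R)/k\ge\delta^0(G)/n-\zeta$. If $\delta(G)\ge(1-\eta)n$, they are pairwise adjacent with probability at least $1-k^2\eta$.
\end{lemma}

The proof of our embedding lemma adapts an argument of Nikiforov \cite{Nik}.

\begin{lemma}\label{L:embed}
Let $1/C_0\ll\gamma$. Suppose that every vertex of an oriented graph has at most $\Delta$ non-neighbors, and that $X,Y,Z$ are vertex sets, not necessarily disjoint, of size at least $2^{C_0c}\Delta$. If at least $\gamma|X||Y||Z|$ triples in $X\times Y\times Z$ are triangles, then there is a copy of $D$ of type $(X,Y,Z)$. For $D=C_3$, one such triangle suffices and no assumption on $\Delta$ is needed.
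\end{lemma}
\begin{proof}
We use two facts. First, any $(2^j-1)\Delta$ vertices contain a transitive tournament on $j$ vertices: pass to the larger neighborhood of one vertex and use induction. Second, given $j$ subsets of density at least $\beta$ in a ground set, a $\beta/2$ fraction of the elements lie in at least $\beta j/2$ of them. So some $\lceil\beta j/2\rceil$ of the subsets have an intersection of density at least $\beta2^{-j-1}$.

Call an edge $xy$ from $X$ to $Y$ \emph{rich} if $|T(xy)\cap Z|\ge\gamma|Z|/2$. At least $\gamma|X|/4$ vertices of $X$ send at least $\gamma|Y|/4$ rich edges. Put $j=\lceil4c/\gamma\rceil$ and $j'=\lceil8j/\gamma\rceil$, and choose a transitive tournament on $j'$ such vertices. Some $j$ of them, $x_1,\dots,x_j$, send rich edges to a common set of at least $\gamma2^{-j'-3}|Y|$ vertices. In this set choose a transitive tournament on vertices $y_1,\dots,y_j$. Some $c$ of the sets $T(x_iy_i)\cap Z$ have at least $\gamma2^{-j-2}|Z|$ common elements. A transitive tournament on $c$ of these elements completes a copy of $D_{c,c,c}$.
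\end{proof}

\section{Proofs of Theorems \ref{T:main}, \ref{T:factor}, and \ref{T:tri}}\label{S:main}

To treat both settings together, call an $n$-vertex oriented graph $G$ \emph{$(\eps,C)$-good} if
\begin{itemize}
\item[(G1)] $\delta^0(G)\ge(\tau+\eps)n$ and $\delta(G)\ge(1-2^{-Cc})n$, or
\item[(G2)] $D=C_3$ and $\delta^0(G)\ge(8/17+\eps)n$.
\end{itemize}

\begin{lemma}[Almost Covering Lemma]\label{L:almost}
Let $1/C\ll\xi\ll\eps$ and $|G|=n$. If $\delta(G)\ge(1-2^{-Cc})n$ and $\delta^0(G)\ge\alpha n$, then some tiling covers at least $(\min\{1,\alpha/\tau\}-\xi)n$ vertices. If $G$ is $(\eps,C)$-good, then some tiling covers at least $(1-\xi)n$ vertices.
\end{lemma}

\begin{lemma}[Partition Lemma]\label{L:part}
Let $1/C\ll\beta\ll\eps$, and let $G$ be $(\eps,C)$-good on $n$ vertices. There are a partition $\mathcal P$ of $V(G)$ into parts of size at least $\beta n$ and an induced subgraph $R$ meeting every part such that the following hold for every set $W$ of at most $\beta n$ vertices.
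\begin{itemize}
\item[(P1)] $\mathcal P$ is coherent on $R$, and $\delta^0(R)/|R|\ge\delta^0(G)/n-\eps/2$. Under {\rm(G1)}, $R$ is a tournament.
\item[(P2)] Any two vertices in one part are linked by a set of size at most $h/\beta$ avoiding $W$.
\item[(P3)] Each defining generator of $\Lambda(R,\mathcal P)$ equals $\ii(V(F))$ for a copy $F$ of $D$ in $G-W$.
\end{itemize}
\end{lemma}

\begin{lemma}[Absorbing Lemma]\label{L:abs}
In the setting of Lemma~\ref{L:part}, let $B$ be a set of at most $3h/\beta$ vertices. Then $G-B$ has a tiling $\mathcal H$ such that $G-S$ has a factor for every $S\subseteq B$ with $\ii\big(V(G)\setminus(S\cup V(\mathcal H))\big)\in\Lambda(R,\mathcal P)$.
\end{lemma}

The last two lemmas identify the lattice. They hold for graphs of every order.

\begin{lemma}\label{L:lattice}
Let $\mathcal P$ be a coherent partition, with non-empty parts, of a $k$-vertex tournament $R$, and let $\Lambda=\Lambda(R,\mathcal P)$. If $\delta^0(R)$ exceeds $k/4$ (resp., $k/3$, $4k/11$), then $\ell(\Lambda)$ is at most $\ell_0$ (resp., $\ell_1$, $\ell_2$).
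\end{lemma}

\begin{lemma}\label{L:zero}
Let $\chi$ be a non-constant zero-sum coloring of an $n$-vertex oriented graph $G$ with $\delta^0(G)>8n/17$.
\begin{itemize}
\item[(i)] We have $3\chi=0$. There are exactly three colors, they sum to zero, and their classes form a cyclic partition.
\item[(ii)] Let $\chi$ take values in $\Z_3$, and let $P,Q$ be disjoint sets of more than $8n/17$ vertices each. Then $\chi(x)+\chi(y)$ does not take exactly two values on the edges $xy$ from $P$ to $Q$.
\end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
Part (i) is contained in Lemma~\ref{L:almost}. For (ii), take $\mathcal P$ and $R$ from Lemma~\ref{L:part}, and let $\Lambda=\Lambda(R,\mathcal P)$. By (P1) and Lemma~\ref{L:lattice}, $\ell(\Lambda)$ is at most the claimed bound. Also $\ell(\Lambda)<3h$ by Proposition~\ref{P:arith}, since $\tau=3/8>4/11$ when $a=c$. Let $B$ contain $3h$ vertices of each part, and take $\mathcal H$ from Lemma~\ref{L:abs}. Some $S\subseteq B$ with $|S|\le\ell(\Lambda)$ satisfies $\ii(S)\equiv\ii(V(G)\setminus V(\mathcal H))\pmod\Lambda$. Then $G-S$ has a factor.
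\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:factor}}]
If $L_j$ contains all integer vectors with sum divisible by $h$, then $\ell(L_j)=h-1$, and for $h\mid n$ a tiling missing at most $h-1$ vertices is a factor. If it does not, Proposition~\ref{P:sharp}(iii) applies. Moreover, $\gcd(h,c^2-ab)=1$ implies $g=1$, and then $g'=2$ if $a,b,c$ are all odd and $g'=1$ otherwise. The result now follows from Proposition~\ref{P:arith}(iii), Theorem~\ref{T:main}(ii) and Proposition~\ref{P:sharp}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:tri}}]
Take $\mathcal P$ and $R$ from Lemma~\ref{L:part}, and let $\Lambda=\Lambda(R,\mathcal P)$. The map $\psi(v)=\ii(v)+\Lambda$ is a zero-sum coloring on $R$, and $R$ meets all parts. By Lemma~\ref{L:zero}(i), $\psi$ takes values $c_0,c_1,c_2$, all equal or all distinct, with $3c_j=0$ and $c_0+c_1+c_2=0$. (If $\psi$ is constant, use any triangle of $R$.) Hence $\ell(\Lambda)\le\ell_2=3$, and the first assertion follows as for Theorem~\ref{T:main}.

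Let $3\mid n$. If $\psi$ is constant, Lemma~\ref{L:abs} with $B=\emptyset$ gives a factor. Otherwise define $\chi:V(G)\to\Z_3$ by $\psi(v)=c_{\chi(v)}$, and write $\chi(J)$ for the sum over a set $J$. As $c_j=c_0+j(c_1-c_0)$, we have $\ii(J)\in\Lambda$ whenever $3$ divides $|J|$ and $\chi(J)=0$. Call a triangle $F$ \emph{skew} if $\chi(F)\ne0$.

Suppose that $F_1,F_2$ are disjoint skew triangles. Then $\chi(S)$ takes all three values for $S\in\{\emptyset,F_1,F_2,F_1\cup F_2\}$. By Lemma~\ref{L:abs} with $B=F_1\cup F_2$, one of the graphs $G-S$ has a factor, and so $G$ has one.

We may therefore take an inclusion-minimal set $W$ meeting all skew triangles, with $|W|\le3$. Then $\chi$ is a non-constant zero-sum coloring of $G-W$. It suffices to find disjoint triangles whose union $S$ contains $W$ and satisfies $\chi(V(G)\setminus S)=0$. Indeed, the tiling given by Lemma~\ref{L:abs} for $B=S$ then has no skew triangle, so $G-S$ has a factor.

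If $W=\emptyset$, the color classes form a cyclic partition of $G$ by Lemma~\ref{L:zero}(i). Either it is a divisibility barrier, or $\chi(V(G))=0$ and $S=\emptyset$ works.

Otherwise fix $v\in W$, and consider the triangles formed by $v$ and an edge of $G-W$. By minimality, one of them is skew. By (P2), a set $J$ avoiding $W$ links $v$ to some $v'\notin W$ in the same part. Then $\chi(J\cup\{v\})=\chi(J\cup\{v'\})=0$, so the triangle covering $v$ in a factor of $G[J\cup\{v\}]$ is not skew. By Lemma~\ref{L:zero}(ii) in $G-W$, there are thus three triangles at $v$ with distinct sums, all avoiding $W\setminus\{v\}$. Using (P2), cover $W\setminus\{v\}$ by disjoint triangles avoiding these three. Adding the appropriate one of the three gives $S$.
\end{proof}

\section{Proof of Lemma \ref{L:almost}}\label{S:almost}

A \emph{fractional tiling} gives non-negative weights to the ordered triangles $xyz$. Each unit of weight puts loads $a,b,c$ on $x,y,z$, and no vertex may receive load more than $1$. Its \emph{size} is the total load.

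\begin{lemma}\label{L:frac1}
Every $n$-vertex tournament $G$ has a fractional tiling of size at least $\min\{n,\delta^0(G)/\tau\}$.
\end{lemma}

\begin{lemma}\label{L:frac2}
For $D=C_3$, every $n$-vertex oriented graph $G$ with $\delta^0(G)\ge8n/17$ has a fractional tiling of size $n$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{L:almost}}]
Put $\omega=\min\{1,\alpha/\tau\}$ for the first assertion, which covers (G1), and $\omega=1$ under (G2). Let $1/C\ll1/M\ll\eps'\ll d\ll1/k\ll\zeta\ll\xi$, and apply Lemma~\ref{L:reg} with $\eps'$ and $d$. Join one cluster to another if their density in $G'$ is positive. Call a $k$-tuple of distinct clusters \emph{useful} if it spans an oriented subgraph with a fractional tiling of size at least $(\omega-4\zeta)k$.

Sample $k$ vertices. With probability at least $1-2\zeta$, the applicable conclusions of Lemma~\ref{L:sample} hold, the vertices lie in distinct clusters, and all edges among them belong to $G'$. Their clusters then form a useful tuple, by Lemma~\ref{L:frac1} or~\ref{L:frac2}. So at least a $1-2\zeta$ fraction of all tuples are useful. Grouping the clusters at random, we find disjoint useful tuples containing at least a $1-3\zeta$ fraction of the clusters.

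Let $n'$ be the cluster size. For each triangle $XYZ$ of weight $\lambda$ in one of these tuples, greedily remove $\lfloor(1-\zeta)\lambda n'\rfloor$ copies of $D$ of type $(X,Y,Z)$. Each cluster always retains at least $\zeta n'$ vertices. By regularity, at least a $(d/2)^3$ fraction of the unused triples in $X\times Y\times Z$ are triangles, so Lemma~\ref{L:embed} supplies the next copy. We cover $(\omega-O(\zeta))n$ vertices.
\end{proof}

The proofs of both fractional lemmas begin as follows. Suppose that the maximum size $\nu$ is less than $n$. By linear programming duality there is $w:V(G)\to[-1,\infty)$ with
\begin{equation}\label{E:dual}
\sum_u(1+w(u))=\nu,\qquad aw(x)+bw(y)+cw(z)\ge0\ \text{ for all triangles }xyz,
\end{equation}
and with $\sum w$ minimal subject to these inequalities. Since $\sum w<0$ and $w$ may be rescaled, some vertex $z_0$ has $w(z_0)=-1$. Summing over rotations shows that \emph{every triangle has non-negative total weight}. Put $P=N^+(z_0)$, $Q=N^-(z_0)$ and $\delta=\delta^0(G)$.

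\subsection{Proof of Lemma \ref{L:frac1}}

Let $\sigma=1/\tau-2=\min\{2,(1+q)/2,(p+q)/3\}$.

\begin{claim}\label{C:st}
There are $s,t\in[0,1]$ with $s+t=\sigma$ such that all $(x,y)\in K$ satisfy
\[
2x^++y^+\ge2s+t,\qquad x^++2y^+\ge s+2t,\qquad x+y\ge s+t.
\]
\end{claim}
\begin{proof}
If $(x,y)\in K^+$ and $x>y$, then $(y,x)\in K^+$. Hence $1\le q\le p\le2q$. If $q\ge3$, take $s=t=1$. If $q<3\le2p-q$, take $s=(q-1)/2$ and $t=1$. Otherwise take $s=(2q-p)/3$ and $t=(2p-q)/3$. In each case $s,t\in[0,1]$, $2s+t\le q$, $s+2t\le p$ and $s+t=\sigma$. The first two inequalities follow because $(x^+,y^+)\in K^+$, and for $x,y\ge0$ they imply the third.

If $y<0$, then $a(x+y)\ge ax+by\ge c$, and $c/a\ge p\ge\sigma$ since $(c/a,0)\in K^+$. If $x<0$ and $b^2\ge ac$, then $a(x+y)\ge cx+ay\ge b$, and $b/a\ge q\ge\sigma$ since $(0,b/a)\in K^+$. Finally, let $x<0$ and $b^2<ac$. Then $y>0$ and $a+c\ge2b$, so $2b(x+y)\ge(a+c)x+(a+b)y\ge b+c$. As $(0,c/b)\in K^+$, we get $x+y\ge(1+q)/2\ge\sigma$.
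\end{proof}

By \eqref{E:dual}, $(w(v),w(u))\in K$ for every edge $vu$ from $P$ to $Q$. We shall prove that
\begin{equation}\label{E:key}
(1+s)\delta\le\sum_{u\in P}\big(1+\min\{w(u),s\}\big)+\sum_{u\in Q}(w(u)-t)^+.
\end{equation}
The proof uses only the inequalities of Claim~\ref{C:st} and the non-negativity of triangles. So, reversing all edges, \eqref{E:key} also holds with $(P,s)$ and $(Q,t)$ interchanged. The two versions add up to $(2+s+t)\delta\le\sum_u(1+w(u))=\nu$, which is the lemma.

For $0<\theta<1$, the set $A_\theta=\{u\in P:w(u)\le-\theta\}$ is triangle-free, hence transitive. Let $v_\theta$ be its sink, or $v_\theta=z_0$ if it is empty. Counting the out-neighbors of $v_\theta$ gives
\begin{equation}\label{E:I}
\delta\le|\{u\in P:w(u)>-\theta\}|+|\{u\in Q:w(u)\ge s+t+\theta\}|.
\end{equation}
For $u\in P$, let $\varphi(u)$ be the maximum of $w(x)^-$ over $x\in\{u\}\cup(N^+(u)\cap P)$. For $0<\theta<s$, put
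\[
Y_\theta=\{u\in P:\max\{\varphi(u),w(u)\}<\theta\}\subseteq Y'_\theta=\{u\in P:\varphi(u)-w(u)^+<\theta\}
\]
and $Q_\theta=\{u\in Q:w(u)\ge2s+t-2\theta\}$. We claim that
\begin{equation}\label{E:II}
2\delta\le2|Y'_\theta|-|Y_\theta|+2|Q_\theta|.
\end{equation}
Choose $v\in Y_\theta$ with $d^+(v,Y_\theta)\le|Y_\theta|/2$, or $v=v_\theta$ if $Y_\theta=\emptyset$. In both cases $w(v)<\theta$, and $v$ has no out-neighbor in $A_\theta$. It suffices to show that each $u\in N^+(v)$ lies in $Y'_\theta\cup Q_\theta$. For $u\in Q$ this follows from Claim~\ref{C:st}. For $u\in P$ we may assume $\varphi(u)\ge\theta$, so $\varphi(u)$ is attained at some $x\in A_\theta$. Since $x\notin N^+(v)$, we have $x\ne u$, and $vux$ is a triangle. Thus $\varphi(u)-w(u)\le w(v)<\theta$, and \eqref{E:II} follows.

Integrate \eqref{E:II} over $(0,s)$ and \eqref{E:I} over $(s,1)$, and add. The left side is $(1+s)\delta$. We bound the contribution of each vertex $u$ to the right side, writing $w=w(u)$ and $\varphi=\varphi(u)$.
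\begin{itemize}
\item If $u\in Q$, it contributes the total length of the parts of $(t,2s+t)$ and $(2s+t,s+t+1)$ below $w$. This is at most $(w-t)^+$.
\item If $u\in P$ and $w<0$, then $u\in Y_\theta$ and $u\in Y'_\theta$ are both equivalent to $\theta>\varphi$, and $\varphi\ge-w$. So $u$ contributes at most $1+w$.
\item If $u\in P$ and $w\ge0$, its integrand is at most $2$. It exceeds $1$ only when $\theta<s$ and $(\varphi-w)^+<\theta\le\max\{\varphi,w\}$. The latter interval has length $w$, so $u$ contributes at most $1+\min\{w,s\}$.
\end{itemize}
This proves \eqref{E:key}.\qed

\subsection{Proof of Lemma \ref{L:frac2}}

Every vertex has at most $\mu=n-2\delta\le n/17$ non-neighbors. Let $M=V(G)\setminus(P\cup Q)$. If fewer than $4\mu$ vertices covered all edges from $P$ to $Q$, then deleting them and $M$ would contradict Lemma~\ref{L:basic}(i), as $(n-2\mu)/3\ge5\mu$. By K\"onig's theorem there is a matching of $4\mu$ edges from $P$ to $Q$. The ends of each have total weight at least $1$, so
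\begin{equation}\label{E:match}
\sum_{u\in P\cup Q}\min\{w(u)^+,1\}\ge4\mu.
\end{equation}

Fix $0<\theta<1$ and let $A=\{u:w(u)\le-\theta\}$. This set is triangle-free and contains $z_0$, so no edge goes from $A\cap P$ to $A\cap Q$. By Theorem~\ref{T:sey}, choose $x\in A\cap P$ with $d^+(x,A\cap P)\le\bar d(x,A\cap P)$. Then choose $y\in A'=A\cap Q\cap N^-(x)$ with $d^-(y,A')\le\mu$. If one of these two sets is empty, take $z_0$ as the corresponding vertex. Then $y\to x$ or $y=x$, and
\[
d^+(x,A\cap P)+d^-(y,A\cap Q)\le\bar d(x,A\cap P)+\mu+\bar d(x,A\cap Q)\le2\mu.
\]
So $N^+(x)\cup N^-(y)$ contains at most $2\mu+|M|\le3\mu$ vertices of $A$. With $I=N^+(x)\cap N^-(y)$, we get $n\ge(2\delta-|I|)+(|A|-3\mu)$, that is, $|A|\le4\mu+|I|$.

Each $u\in I$ forms a triangle with $yx$, so $w(u)\ge2\theta$. If $u\in Q$ or $u\in P$, then $z_0xu$ or $yz_0u$, respectively, is a triangle, and so $w(u)\ge1+\theta$. Integrating over $\theta$ and using \eqref{E:match},
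\[
\sum_uw(u)^-\le4\mu+\sum_{u\in P\cup Q}(w(u)-1)^++\sum_{u\in M}w(u)^+\le\sum_uw(u)^+.
\]
This contradicts $\sum w<0$.\qed

\section{Proof of Lemma \ref{L:part}}

A \emph{$(u,v)$-triple} is a triple $(x,y,z)$ such that $xyz$, $xyu$ and $xyv$ are triangles. The vertices $u,v,z$ need not be distinct.

\begin{lemma}\label{L:triples}
Let $1/C\ll\gamma\ll\eps$, and let $G$ be $(\eps,C)$-good on $n$ vertices.
\begin{itemize}
\item[(i)] For every vertex $u$ there are at least $2\gamma n^3$ $(u,u)$-triples.
\item[(ii)] If a set $U$ contains at least $\gamma n^3$ $(u,v)$-triples, then some $h-1$ vertices of $U$ form a copy of $D$ with $u$ and also with $v$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Under (G1), sample $k$ vertices, where $\gamma\ll1/k\ll\eps$. With probability at least $1/2$ they induce a tournament of semi-degree above $k/4$ that lies in $N^+(u)\cup N^-(u)$ and meets both sets. By Lemmas~\ref{L:basic}(i) and~\ref{L:strong}, it contains a triangle with an edge from $N^+(u)$ to $N^-(u)$, which is a $(u,u)$-triple. So there are at least $n^3/(2k^3)$ such triples.

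Under (G2), apply Lemma~\ref{L:basic}(ii) with $\mu=n/17$. At least $n/34$ vertices $x\in N^+(u)$ have $|T(ux)|\ge11n/68$. For each of them, at least $n/68$ vertices $y\in T(ux)$ have $|T(xy)|\ge n/68$.

(ii) This is trivial for $C_3$, so assume (G1). Let $X$ and $Y$ be the common out- and in-neighborhoods of $u,v$ in $U$. For one of the four sets $Z=U\cap N^\pm(u)\cap N^\pm(v)$, at least $\gamma n^3/8$ of the triples lie in $X\times Y\times Z$. Take a copy of $D$ of type $(X,Y,Z)$ from Lemma~\ref{L:embed}, and delete a vertex from its third class.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L:part}}]
Let $\beta\ll\nu\ll1/k\ll\gamma\ll\eps$ and $\kappa=\gamma^2$. Define a graph $\Gamma$ on $V(G)$ by joining $u\ne v$ if there are at least $\nu n^3$ $(u,v)$-triples. Fix $u$ and sum over the edges $xy$ forming a triangle with $u$. Lemma~\ref{L:triples}(i) gives $\sum|T(xy)|\ge2\gamma n^3$, so $\sum|T(xy)|^2\ge4\kappa n^4$. The last sum counts the $(u,v)$-triples over all $v$. Hence $\delta(\Gamma)\ge2\kappa n$.

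While some component of the current graph can be disconnected by deleting at most $\nu n$ vertices, delete them. As long as at most $\kappa n$ vertices have been deleted, all components have at least $\kappa n$ vertices. So the process stops within $1/\kappa$ steps, after at most $\nu n/\kappa$ deletions. Add each deleted vertex to a component in which it has at least $\kappa^2n$ neighbors. This defines $\mathcal P$. Each part stays connected in $\Gamma$ after deleting any $\nu n$ or fewer vertices, and at most $\nu n^2/\kappa$ edges of $\Gamma$ join different parts.

For (P2), let $u,v$ lie in one part. A shortest $u$--$v$ path in $\Gamma-(W\setminus\{u,v\})$ has at most $3/\kappa$ vertices, by the minimum degree. Apply Lemma~\ref{L:triples}(ii), with $\nu/2$ in place of $\gamma$, to each of its edges in turn, avoiding $W$, the path and the sets already chosen. These sets and the interior of the path together link $u$ and $v$.

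Call $(x,y,u,v)$ \emph{bad} if $xyu$ and $xyv$ are triangles and $u,v$ lie in different parts. The sum of $|T(xy)|$ over bad quadruples is at most $(\nu+2\nu/\kappa)n^5$. At most $\nu^{2/3}n^4$ bad quadruples have $|T(xy)|<\nu^{1/3}n$, so there are at most $\sqrt\nu n^4$ in total. Call an ordered triangle \emph{rare} if fewer than $\nu n^3$ triangles lie in the same ordered triple of parts. At most $\sqrt\nu n^3$ triangles are rare.

With positive probability, $k$ random vertices meet all parts, satisfy the conclusions of Lemma~\ref{L:sample} with $\zeta=\eps/2$, and contain no bad quadruple or rare triangle. Let $R$ be the graph they induce. Then (P1) holds, and (P3) follows from Lemma~\ref{L:embed}, since $W$ meets at most $3\beta n^3$ ordered triangles.
\end{proof}

\section{Proof of Lemma \ref{L:abs}}\label{S:abs}

We first confine the uncovered vertices to a set of bounded size.

\begin{lemma}\label{L:vortex}
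Let $1/N\ll1/h,1/C$ and $1/C\ll\lambda\ll\eps$. Every $(\eps,C)$-good graph $G$ on $n$ vertices has sets $W'\subseteq W$ with $|W'|\le N$ and $|W|\le\lambda n$ such that, for every $A\subseteq V(G)\setminus W$ with $|A|\le\lambda n$, some tiling of $G-A$ misses only vertices of $W'$.
\end{lemma}
\begin{proof}
Let $1/C\ll\xi\ll\lambda,\gamma\ll\eps$. Choose random sets $V(G)=W_0\supset W_1\supset\dots\supset W_j$ with $|W_{i+1}|=\lfloor\lambda|W_i|\rfloor$, stopping once $|W_j|\le N$. By Hoeffding's inequality we can ensure that, for each $v\in W_i$, the proportions of out-, in- and non-neighbors of $v$ in $W_{i+1}$ are within $|W_{i+1}|^{-1/3}$ of those in $W_i$. These errors sum to less than $2^{-Cc}$. Consequently, if $U\subseteq W_i$ and $|U|\ge(1-2\lambda)|W_i|$, then $G[U]$ is $(\eps/2,C-2)$-good, and so is $G[U\cup\{v\}]$ for $v\in W_{i-1}$ when $i\ge1$. Put $W=W_1$, $W'=W_j$ and $W_{j+1}=\emptyset$.

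Regard $A$ as used. Suppose that for some $i<j$ we have used all vertices outside $W_i$, at most $\lambda|W_i|$ vertices of $W_i$, and none of $W_{i+1}$. This holds for $i=0$. By Lemma~\ref{L:almost}, we can tile the unused part of $W_i\setminus W_{i+1}$ apart from a set $J$ with $|J|\le\xi|W_i|$. We now cover $J$ using at most $3\xi|W_i|\le\lambda|W_{i+1}|$ vertices of $W_{i+1}\setminus W_{i+2}$, which completes the induction.

Let $U$ be the currently unused part of $W_{i+1}\setminus W_{i+2}$. By Lemma~\ref{L:triples}(i), $U$ contains at least $\gamma(|U|+1)^3$ $(v,v)$-triples for each $v\in J$. In particular, $v$ forms a triangle with at least $\gamma|U|^2$ edges in $U$. While the uncovered part $J'$ of $J$ has size at least $\xi|W_i|/h$, Lemma~\ref{L:embed} in $G[W_i]$ gives a copy of type $(U,U,J')$. Here, under (G1), we take $\Delta=2^{1-Cc}|W_i|$ and use $h\le4^c$. Since $a+b\le2c$, these copies use at most $2\xi|W_i|$ vertices of $U$. Cover the rest of $J$ one vertex at a time by Lemma~\ref{L:triples}(ii), using at most $\xi|W_i|$ further vertices.
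\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L:abs}}]
Apply Lemma~\ref{L:vortex} to the $(\eps/2,C-1)$-good graph $G-B$, with $\lambda\ll\beta$. Consider any $J\subseteq W'\cup B$ with $\ii(J)\in\Lambda(R,\mathcal P)$. By (P3), there are disjoint sets $F^+,F^-$, each spanned by a tiling, with $\ii(J)+\ii(F^-)=\ii(F^+)$. Match $J\cup F^-$ to $F^+$ within parts, and use (P2) to choose disjoint linking sets for the matched pairs. Let $A_J$ be the union of $F^+$, $F^-$ and these sets. Using the linking sets with $F^+$ gives a factor of $G[A_J]$. Using them with $J\cup F^-$ gives a factor of $G[A_J\cup J]$.

The number and sizes of the sets $A_J$ are bounded independently of $n$, so we may choose them disjoint from each other and from $W\cup B$. Let $A$ be their union. Let $\mathcal H$ consist of a factor of each $G[A_J]$ and the tiling of $G-B-A$ from Lemma~\ref{L:vortex}. For $S$ as in the statement, $J=V(G)\setminus(S\cup V(\mathcal H))$ is one of the sets considered above, and $A_J$ absorbs it.
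\end{proof}

\section{Proof of Lemma \ref{L:lattice}}

Write $\delta=\delta^0(R)>k/4$ and $\mathcal P=(U_1,\dots,U_r)$. By Lemmas~\ref{L:basic}(i) and~\ref{L:strong}, $R$ is strongly connected and some triangle $x_1x_2x_3$ meets all parts, so $r\le3$. The homomorphism $\pi:\Z^3\to\Z^r$ with $\pi(\e_j)=\ii(x_j)$ is onto and preserves non-negativity and coordinate sums. As $\pi(L_0)\subseteq\Lambda$, we get $\ell(\Lambda)\le\ell_0$. Likewise $\ell(\Lambda)\le\ell_2$ if $h\Z^r\subseteq\Lambda$. So assume that $h\Z^r\not\subseteq\Lambda$, whence $r\ge2$, and that $k<3\delta$. It suffices to prove that $r=2$, $L_1\subseteq\Lambda$ and $\delta\le4k/11$.

If $r=3$, then $(h,h,h)\in\Lambda$, so two parts, say $U_1$ and $U_2$, contain no triangle. Put $A=U_1\cup U_2$. If $r=2$, let $A=U_1$ be the part containing two of $x_1,x_2,x_3$. Then $(2h,h)\in\Lambda$, so $(h,0)\notin\Lambda$. No triangle has exactly one vertex in $A$, because $(h,0)=(a+b,c)+(a+c,b)-(a,b+c)$. In both cases, therefore, every triangle has zero or two vertices in $A$.

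Let $Z=V(R)\setminus A$. The set $A$ is transitive, and its source shows that $|Z|\ge\delta$. Let $Z_1$ be the initial strong component of $R[Z]$. Reversing all edges changes neither $\delta$ nor the vertex sets of triangles, so we may assume that $Z_1$ is no larger than the terminal component. Let $A_0\ne\emptyset$ consist of the vertices of $A$ with an out-neighbor in $Z_1$. Each of them dominates $Z$, as no triangle has exactly one vertex in $A$. So the source $x$ of $A_0$ has $N^-(x)\subseteq A\setminus A_0$. Together with averaging in-degrees over $Z_1$, this gives
\begin{equation}\label{E:A0}
|A\setminus A_0|\ge\delta,\qquad|A_0|\ge\delta-(|Z_1|-1)/2.
\end{equation}

Suppose that $r=3$, say with $x\in U_1$. No edge inside $U_1$ or $U_2$ lies in a triangle. An in-neighbor of $x$ in $U_1$ would thus dominate $Z$ and belong to $A_0$, which is impossible. Hence $|U_2|\ge\delta$. But $U_2$, the in-neighborhood of its source and the out-neighborhood of its sink are pairwise disjoint, contradicting $k<3\delta$. So $r=2$.

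By \eqref{E:A0} and $k<3\delta$, we have $|Z_1|>1$. So $Z$ contains a triangle, and $L_1\subseteq\Lambda$. If $Z_1=Z$, the sink of $A\setminus A_0$ has all its out-neighbors in $A_0$, which again gives $k\ge3\delta$. Hence $|Z_1|\le|Z|/2$, and \eqref{E:A0} yields $k\ge2\delta+3|Z|/4\ge11\delta/4$.\qed

\section{Proof of Lemma \ref{L:zero}}\label{S:zero}

Fix $\delta$ with $8n/17<\delta\le\delta^0(G)$, and for (ii) also $\delta\le|P|,|Q|$. Put $\mu=n-2\delta$. Then $n>17\mu$, $\delta>8\mu$, and every vertex has at most $\mu$ non-neighbors. By Lemma~\ref{L:basic}(i), each part $V_i$ of any cyclic partition satisfies
\begin{equation}\label{E:parts}
5\mu<(n-2\mu)/3\le|V_i|\le(n+4\mu)/3<\delta-\mu.
\end{equation}

\begin{claim}\label{C:conn}
If $|B|>5\mu$ and no triangle has exactly two vertices in $B$, then $G[B]$ remains strongly connected after deleting at most $\mu$ vertices.
\end{claim}
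\begin{proof}
Otherwise $B$ has a partition $X,M,Y$ with $|M|\le\mu$, $X,Y\ne\emptyset$ and no edge from $Y$ to $X$. Let $s=|X|+|Y|>4\mu$. For $(x,y)\in X\times Y$ put
\[
H(x,y)=d^+(x,X)-d^-(x,X)+d^-(y,Y)-d^+(y,Y).
\]
These numbers sum to zero. Let $\Sigma$ be the set of pairs $(x,y)$ with $y\to u\to x$ for some $u\notin B$; such pairs are non-adjacent. If $(x,y)\notin\Sigma$, then
\[
n-\mu\le d^-(x)+d^+(y)\le n-|B|+2|M|+(s-H(x,y))/2,
\]
so $H(x,y)\le4\mu-s<0$.

Now let $(x,y)\in\Sigma$, with witness $u$. Put $X'=\{x'\in X:(x',y)\notin\Sigma\}$ and $Y'=\{y'\in Y:(x,y')\notin\Sigma\}$, and define $H'(x,y)$ like $H(x,y)$, with $X',Y'$ in place of $X,Y$. Then $H$ and $H'$ have the same sum over $\Sigma$: for fixed $y$ the edges inside $X\setminus X'$ cancel, and similarly for fixed $x$.

An out-neighbor $x'\in X'$ of $x$ is non-adjacent to $u$, since $x'\to u$ would give a forbidden triangle and $u\to x'$ would give $(x',y)\in\Sigma$. The same holds for in-neighbors of $y$ in $Y'$. So $d^+(x,X')+d^-(y,Y')\le\mu$. Also, $x$ has at least $|X'|-\mu+|Y\setminus Y'|$ neighbors in $X'$, and $y$ has at least $|Y'|-\mu+|X\setminus X'|$ neighbors in $Y'$. Hence $H'(x,y)\le2\mu-(s-2\mu)<0$. Thus the sum of all $H(x,y)$ is negative, a contradiction.
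\end{proof}

\begin{claim}\label{C:cyc}
If $B$ is the class of a color $j$ in a non-constant zero-sum coloring, with $3j=0$ and $|B|>5\mu$, then $B$ is a part of a cyclic partition.
\end{claim}
\begin{proof}
No triangle has exactly two vertices in $B$. So for $u\notin B$ there is no edge from $N^+(u)\cap B$ to $N^-(u)\cap B$, and by Claim~\ref{C:conn} one of these sets is empty. Partition $V(G)\setminus B$ into the set $X$ of vertices with no out-neighbor in $B$ and the set $Y$ of those with no in-neighbor in $B$. Both are non-empty, as $G$ is strongly connected.

Every edge from $X$ to $Y$ forms a triangle with a vertex of $B$, and hence with no vertex of another color. So no triangle inside $X\cup Y$ meets both sets. If $y\to x$ with $y\in Y$ and $x\in X$, then $N^+(x)$ and $N^-(y)$ are therefore disjoint subsets of $X\cup Y$. This gives $|B|\le\mu$, which is false. Thus $(B,X,Y)$ is cyclic.
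\end{proof}

\begin{claim}\label{C:mono}
If $u$ has more than $2\mu$ out-neighbors whose color is not $\chi(u)$, then all of these have the same color.
\end{claim}
\begin{proof}
Let $v$ be one of them, and let $Y$ and $X$ be the common out- and in-neighborhoods of $u,v$. No edge goes from $Y$ to $X$, since $\chi(u)\ne\chi(v)$. So $|X|+|Y|\le(2n+2\mu)/3$, by Lemma~\ref{L:basic}(i) or, if one set is empty, by the degree condition. As $2\delta\le d^+(v)+d^-(u)\le|X|+|Y|+2|T(uv)|+2\mu$, we get $|T(uv)|\ge(n-11\mu)/6>\mu$.

Let $v'\to v$ be another of these out-neighbors, and take $x\in T(uv)$ adjacent to $v'$. If $x\to v'$, the triangles $vxv'$ and $vxu$ give $\chi(v')=\chi(u)$, which is false. So $v'\to x$, and the triangles $xuv'$ and $xuv$ give $\chi(v')=\chi(v)$. The claim follows, since any set of more than $2\mu$ vertices is connected in the underlying graph.
\end{proof}

We prove (i). Call a color \emph{large} if its class has at least $\delta-\mu$ vertices. There are at most two large colors, and by Claim~\ref{C:cyc} and \eqref{E:parts} each large color $j$ has $3j\ne0$.

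Suppose that some color $i$ has $3i\ne0$. Its class $A$ is triangle-free, so Theorem~\ref{T:sey} gives $u\in A$ with $d^+(u,A)\le\mu$. By Claim~\ref{C:mono}, $N^+(u)\setminus A$ has a single color $j\ne i$, which is large. So we may take $i$ itself to be large, and then $j$ is the other large color. Now $d^-(u,A)\ge|A|-2\mu>2\mu$, so by Lemma~\ref{L:basic}(ii) some edge from $A$ to $u$ lies in a triangle. Its third vertex is in $N^+(u)\setminus A$, and so $2i+j=0$. By symmetry $2j+i=0$, whence $i=j$, a contradiction.

Thus $3\chi=0$. Composing $\chi$ with a linear functional over $\Z_3$ gives a non-constant zero-sum $\Z_3$-coloring. Its largest class has at least $n/3>5\mu$ vertices, so $G$ has a cyclic partition by Claim~\ref{C:cyc}. By \eqref{E:parts}, any two vertices in one part form triangles with a common edge between the other parts. So $\chi$ is constant on each part, and the three values sum to zero. They are distinct because $3\chi=0$ and $\chi$ is non-constant.

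For (ii), suppose that some value is missed. After an affine change of colors, the classes $V_j=\chi^{-1}(j)$ form the cyclic partition $(V_0,V_1,V_2)$, and $0$ is missed. So no edge goes from $P\cap V_0$ to $Q\cap V_0$, or from $P\cap V_1$ to $Q\cap V_2$. At most $\mu$ vertices lie outside $P\cup Q$, so by Claim~\ref{C:conn} one of $P,Q$ avoids $V_0$. By symmetry under reversal, assume it is $P$. By \eqref{E:parts}, $|P\cap V_1|\ge\delta-|V_2|>\mu$. So every vertex of $V_2$ has an in-neighbor in $P\cap V_1$, and $Q\cap V_2=\emptyset$. Every edge from $P$ to $Q$ now lies in $V_1$ or goes from $V_2$ to $V_0$, and therefore has sum $2$.\qed

\section{Concluding remarks}\label{S:conc}

Our degree thresholds are asymptotic, and we have not determined their lower-order terms. Nor have we extended the stability statement that accompanies Theorem~\ref{T:old} in \cite{CLWZ} to the range of Theorem~\ref{T:main}.

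Two further questions remain open when no condition is placed on $\delta(G)$. For general $D$, we show that the best $\eta$ in Theorem~\ref{T:old} is $2^{-\Theta(c)}$, but not its exact value, which seems to be tied to oriented Ramsey numbers. For $C_3$, the constant $8/17$ is optimal for the second assertion of Theorem~\ref{T:tri}. For the first assertion we only know that the optimal constant lies in $[4/9,8/17]$. Is it $4/9$?

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and A. Shapira, Testing subgraphs in directed graphs, \emph{J. Comput. System Sci.} 69 (2004).
\bibitem{AX} I. Araujo and Z. Xiang, On the Tur\'anability and tileability of oriented graphs, arXiv:2507.13267.
\bibitem{BBT} J. Bang-Jensen, S. Bessy and S. Thomass\'e, Disjoint 3-cycles in tournaments: a proof of the Bermond--Thomassen conjecture for tournaments, \emph{J. Graph Theory} 75 (2014).
\bibitem{BGKLMO} B. Barber, S. Glock, D. K\"uhn, A. Lo, R. Montgomery and D. Osthus, Minimalist designs, \emph{Random Structures Algorithms} 57 (2020).
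\bibitem{BH} B. Bollob\'as and R. H\"aggkvist, Powers of Hamilton cycles in tournaments, \emph{J. Combin. Theory Ser. B} 50 (1990).
\bibitem{BCCT} R. Bourneuf, P. Charbit, S. Coulomb and S. Thomass\'e, A short proof of Seymour's Second Neighborhood Conjecture, arXiv:2611.32872.
\bibitem{CLWZ} M. Chen, W. Lu, Y. Wang and Z. Zhang, Tur\'an-type and tiling problems in oriented graphs, arXiv:2603.21971.
\bibitem{DHLMPT} L. DeBiasio, J. Han, A. Lo, T. Molla, S. Piga and A. Treglown, Powers of Hamilton cycles in oriented and directed graphs, arXiv:2412.18336.
\bibitem{Han} J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, \emph{Trans. Amer. Math. Soc.} 369 (2017).
\bibitem{KM} P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015).
\bibitem{KS} P. Keevash and B. Sudakov, Triangle packings and 1-factors in oriented graphs, \emph{J. Combin. Theory Ser. B} 99 (2009); arXiv:0806.2027.
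\bibitem{LM} L. Li and T. Molla, Cyclic triangle factors in regular tournaments, \emph{Electron. J. Combin.} 26 (2019); numbering as in arXiv:1806.06903.
\bibitem{LoM} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} 31 (2015).
\bibitem{Nik} V. Nikiforov, Graphs with many $r$-cliques have large complete $r$-partite subgraphs, \emph{Bull. Lond. Math. Soc.} 40 (2008).
\bibitem{OAI} OpenAI, A proof of Seymour's second-neighborhood conjecture, preprint, September 2026, \texttt{github.com/openai/math}.
\end{thebibliography}

\appendix
\section{Proof of Proposition \ref{P:arith}}

The generators of $L_0$ have determinant $h\big((a-b)^2+(b-c)^2+(c-a)^2\big)/2$. This equals $h$ exactly when $c=a+1$, which proves (iii) for $L_0$. If $a<c$, every coset meets the half-open parallelepiped spanned by the generators, so $\ell_0<3h$.

Next, $L_1=\{(x,y):g'\mid x,\ h\mid x+y\}$, which proves (iii) for $L_1$. Each coset has a representative with $0\le x<g'$ and $0\le y<h$. A non-negative vector congruent to $(g'-1,h-1)$ has sum at least $g'-1$ and congruent to $g'-2$ modulo $h$. Hence $\ell(L_1)=h+g'-2$.

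Let $M$ be the projection of $L_2$ to the first two coordinates. As $(0,0,h)\in L_2$, a vector lies in $L_2$ exactly when its projection lies in $M$ and its sum is divisible by $h$. The argument just given yields $\ell_2=\ell(M)+h-1$. The index of $M$ is the greatest common divisor of the $2\times2$ minors of its generators. These are, up to sign, $ha,hb,hc,h^2$ and the numbers $c^2-ab$, $a^2-bc$, $b^2-ac$, the last three being congruent modulo $gh$. So the index is $m$. As $g\mid h$, this proves (iii) for $L_2$.

The sum-zero vectors of $L_2$ form a planar lattice that projects bijectively onto $M$. It is invariant under the cyclic shift, a rotation by $2\pi/3$, so it is generated by any shortest non-zero vector and its shift. Up to sign and shift, this vector is $(i+j,-i,-j)$ with $i,j\ge0$. Thus $M$ has the basis $(i+j,-i),(-j,i+j)$ and contains $(i,j)$. Moreover, $m=i^2+ij+j^2$ and $\rho=i+j+\max\{i,j\}\le2\sqrt m$.

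A non-negative vector of least sum in a coset of $M$ lies in
\[
E=\{(x,y):0\le x,y<i+j,\ \text{and }x<i\text{ or }y<j\},
\]
since otherwise subtracting one of the three vectors above lowers its sum and keeps it non-negative. As $|E|=m$, every point of $E$ has least sum in its coset. So $\ell(M)=\max_E(x+y)=\rho-2$, and $\ell_2=h+\rho-3$.

If $a=b=c$, the vector $(2a,-a,-a)\in L_2$ has squared length $2m$ and so is shortest, giving $\rho=h$. Otherwise $h\ge4g$ and $\rho\le2\sqrt m\le2\sqrt{gh}\le h$. Here $h=4g$ forces $(a,b,c)=(g,g,2g)$, where $m=g^2<gh$. Hence $\rho<h$.\qed

\section{Proofs of Propositions \ref{P:sharp} and \ref{P:tri}}

Call a set $U$ \emph{balanced} if it induces a tournament with semi-degree $\lfloor(|U|-1)/2\rfloor$. Sizes below are given up to $O(1)$, and $X\to Y$ means that $X$ dominates $Y$.

\begin{proof}[\textbf{Proof of Proposition \ref{P:sharp}}]
(i) Take sets $V_0,\dots,V_4$ with $V_i\to V_{i+1}\cup V_{i+2}$ modulo $5$. Let $V_0$ be transitive and the other sets balanced. Let $(x_1,y_1)$ and $(x_2,y_2)$ attain the minima defining $q$ and $p$. Adding $x_2+2y_2\le x_1+2y_1$ to twice $2x_1+y_1\le2x_2+y_2$ gives $x_1\le x_2$, so $(x_2,y_1)\in K^+$. Choose sizes and vertex weights from the row that attains $\tau$:
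\[
\begin{array}{c|c|c}
1/\tau&(|V_1|,\dots,|V_4|)/(\alpha n)&\text{weights on }V_1,\dots,V_4\\\hline
4&(2,0,0,2)&(0,0,0,0)\\
(5+q)/2&(1,0,1/2,1)&(x_1,0,y_1,0)\\
(6+p+q)/3&(2/3,1/3,1/3,2/3)&(x_1,x_2,y_1,y_2)
\end{array}
\]
Sets listed with size $0$ are empty. Put the remaining vertices in $V_0$, with weight $-1$. The weighting $w$ satisfies $\sum(1+w)=\alpha n/\tau+O(1)$. All in- and out-degrees are at least $\alpha n-O(1)$; in the last row this uses $|V_0|\ge2\alpha n/3$.

A triangle meeting $V_0$ has exactly one vertex there. Its opposite edge goes from $V_1$ to $V_3$, from $V_2$ to $V_3$, or from $V_2$ to $V_4$, and so has its pair of weights in $K^+$. As also $bx+cy\ge a$ on $K^+$, every triangle satisfies the inequality in \eqref{E:dual}. Averaging over its triangles shows that each copy of $D$ has non-negative weight. So a tiling covers at most $\sum(1+w)$ vertices.

(ii), (iii) For $L_0$ and $L_2$, take sets $U_1\to U_2\to U_3\to U_1$ of size $n/3$, transitive for $L_0$ and balanced for $L_2$. The balanced version is the construction of \cite{KS,CLWZ}. The semi-degrees are $n/3-O(1)$ and $n/2-O(1)$.

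For $L_1$, take sets $X,V,Y,Z_1,Z_2$ with sizes in the ratio $3:1:3:2:2$. Let $U_1=X\cup V\cup Y$ be transitive in this order, and let $U_2=Z_1\cup Z_2$ with $Z_1,Z_2$ balanced. Add
\[
Z_1\to Z_2,\qquad Y\to U_2\to X,\qquad Z_1\to V\to Z_2.
\]
The semi-degree is $4n/11-O(1)$, and every triangle has zero or two vertices in $U_1$.

In all three cases the partition into the sets $U_i$ is coherent. So each class of a copy $F$ of $D$ lies in one part, and $\ii(V(F))\in L$. By changing the sizes by $O(1)$, we can put $(|U_i|)_i$ in any prescribed coset of $L$, for infinitely many $n$. If $S$ is the set missed by a tiling, then $\ii(S)$ lies in that coset. Choose a coset attaining $\ell(L)$ for (ii), and a non-zero coset with sum divisible by $h$ for (iii).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P:tri}}]
Take a vertex $v$ and balanced sets $X,Y,Z_1,Z_2,Z_3$ with sizes in the ratio $6:6:2:2:1$, where $|X|=|Y|$ exactly. With $Z=Z_1\cup Z_2\cup Z_3$, add
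\[
X\to Y\to Z\to X,\qquad Z_1\to Z_2\to Z_3\to Z_1,\qquad X\cup Z_1\to v\to Y\cup Z_2.
\]
The semi-degree is $8n/17-O(1)$. A triangle $F$ avoiding $v$ has $|F\cap X|\equiv|F\cap Y|\pmod3$. A triangle $F$ through $v$ uses an edge from $Y$ to $Z_1$ or from $Z_2$ to $X$, so $|F\cap X|-|F\cap Y|=\pm1$. Hence there is no $C_3$-factor.

In a cyclic partition, every triangle lies in one part or meets all three, so the partition is coherent. An edge from $Y$ to $Z_1$ would put all of $X$ in the part of $v$, and an edge from $Z_2$ to $X$ would do the same for $Y$. The triangles meeting $X$, $Y$ and $Z$ would then put $Z$ there as well, leaving two parts empty. So there is no cyclic partition.
\end{proof}

\end{document}
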